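\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\del}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\sig}{\sigma}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\ut}{\tilde u}
\newcommand{\hlam}{\widehat\lambda}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Hyperbolic systems coupled across a resonant interface]{The Cauchy problem for nonlinear hyperbolic systems coupled across a resonant interface}
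\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two strictly hyperbolic systems of $N$ conservation laws coupled at a fixed interface, in the resonant regime where a wave speed vanishes within the interface. For the state coupling, written in the augmented form of Boutin, Coquel, and LeFloch, we prove that the Cauchy problem with small total variation has global entropy solutions, with bounds independent of the thickness and of the profile of the interface. We assume a generic transversality condition and an explicit bound on the size of the coupling. As the thickness vanishes, we obtain solutions whose traces are joined by a standing wave. When the resonance is compressive, these solutions are unique, form a Lipschitz semigroup in $L^1$, and are approached by the thick-interface solutions at an explicit rate. The coupling by continuity of the flux behaves in the opposite way. We exhibit a system of four equations with a single, arbitrarily weak flux discontinuity, for which data of arbitrarily small total variation generate a solution whose amplitude blows up in finite time.
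\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the initial value problem for two nonlinear hyperbolic systems that are posed on either side of a fixed interface. The difficulty we address is resonance. When a wave speed vanishes inside the interface, a wave can stop there, turn back, and cross it any number of times, shedding waves of the other families at each passage. We show that a global theory of Glimm type nevertheless holds, for systems of any size, when the coupling transmits the state. We also show that no such theory holds in general when the coupling transmits the flux.

Consider the two systems
\begin{equation}\label{half}
\del_t w+\del_x f_\pm(w)=0,\qquad \pm x>0,\quad w\in\RR^N .
\end{equation}
In a \emph{state coupling} one is given two changes of variable $\theta_\pm$, and one asks that $u=\theta_\pm(w)$ be continuous at $x=0$ whenever the dynamics allows it. Boutin, Coquel, and LeFloch \cite{BCL1} encoded this requirement in the augmented system
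\begin{equation}\label{aug}
A_0(u,v)\,\del_t u+A_1(u,v)\,\del_x u=0,\qquad \del_t v=0,
\end{equation}
in which the \emph{color} $v$ passes from $-1$ to $1$ across the interface. The interface is \emph{thick} if $v$ is continuous and \emph{thin} if $v=\sgn x$. It is \emph{resonant} if an eigenvalue of $A_0^{-1}A_1$ vanishes for some color, in which case \eqref{aug} is not strictly hyperbolic. Our objective is to solve the Cauchy problem in this regime. Under the assumptions of Section~\ref{sec2}, and for data with small total variation, we prove the following.
\begin{itemize}
\item The thick-interface problem has a global entropy solution, whose total variation is bounded independently of time and of the function $v$ (Theorem~\ref{thm:thick}).
\item As the thickness $\eps$ tends to zero, a subsequence converges to a solution of \eqref{half} whose two traces are joined, at almost every time, by a standing wave of \eqref{aug} (Theorem~\ref{thm:thin}).
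\item If the vanishing speeds decrease across the interface, the limit is independent of the profile of $v$ and defines a Lipschitz semigroup in $L^1$. For a linear profile the error is $O(\eps)$, uniformly in time. The limit is the only solution with small variation satisfying the interface condition (Theorems~\ref{thm:semi} and~\ref{thm:uniq}). Without this sign condition, uniqueness can fail.
\end{itemize}
The other classical choice is the \emph{flux coupling} $f_-(w(t,0-))=f_+(w(t,0+))$. For this one we prove that Glimm's theorem \cite{Glimm} has no general analogue: one resonant flux discontinuity and arbitrarily small data can produce an unbounded solution (Theorem~\ref{thm:blow}).

The state coupling was introduced by Godlewski and Raviart \cite{GR,GLR} on the basis of the boundary conditions of Dubois and LeFloch \cite{DL}. For nonlinear systems, the available results concern the Riemann problem. Chalons, Raviart, and Seguin \cite{CRS} treated gas dynamics. The paper \cite{BCL1}, which singles out existence and uniqueness for the coupled problem as a challenge, constructs Riemann solutions for general systems by self-similar diffusion. The structure of the interface and the thick-interface Cauchy problem were then studied for scalar equations in \cite{BCL2,BCL3}.

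Inhomogeneous systems with small variation are well understood locally in time \cite{DH}. They are also well understood globally when all speeds stay away from zero; see Liu \cite{Liu79}, Amadori, Gosse, and Guerra \cite{AGG}, and the recent works \cite{CGH,CFPR}. At resonance, Isaacson and Temple \cite{IT} and Goatin and LeFloch \cite{GL} solved the Riemann problem, while the Cauchy problem has been treated for scalar equations and for particular transonic models \cite{Temple,Liu82,CHHQ}. Ancona, Marson, and Spinolo \cite{AMS} proved existence for a single system with a characteristic boundary. To our knowledge, no global existence or uniqueness theorem was known for general systems coupled across a resonant interface. For the flux coupling, it was known that the total variation of a scalar solution can blow up \cite{ADGG}, but its amplitude remains bounded.

Our main tool is a weight which measures how much color a wave can still traverse. The direction of motion of a wave is a discontinuous function of the state, but its integral with respect to the color is Lipschitz continuous. This allows us to insert the weight in Glimm's functional. Weights depending on the position are classical without resonance \cite{Liu79,AGG}, and a functional involving the wave speeds appears in \cite{AMS}. Our front tracking scheme is a variant of that of Bressan \cite{Bressan}. The stability proof adds new weights to the functional of Bressan, Liu, and Yang \cite{BLY}, and the uniqueness proof uses a theorem of Bressan and De Lellis \cite{BDL} away from the interface. The counterexample combines the square-root amplification behind \cite{ADGG} with waves bouncing between two approaching discontinuities, a pattern used by Jenssen \cite{Jenssen} for large data.

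The paper is organized as follows. Section~\ref{sec2} contains the assumptions and the notions of solution. The uniform variation bounds are derived in Section~\ref{sec3}, and the thin-interface limit in Section~\ref{sec4}. Section~\ref{sec5} deals with stability, convergence, and uniqueness. Section~\ref{sec6}, which can be read independently, is devoted to the flux coupling.

\section{A formulation of the coupling problem}\label{sec2}

We work near the state $u=0$. As in \cite{BCL1,BCL3}, we are given smooth maps $\cC(u,v)$ and $\cF(u,v)$, for $v\in[-1,1]$, such that
\[
\cC(u,\pm1)=\theta_\pm^{-1}(u),\qquad \cF(u,\pm1)=f_\pm\big(\theta_\pm^{-1}(u)\big).
\]
We set $A_0=D_u\cC$ and $A_1=D_u\cF$, and we assume that $A_0$ is invertible. For a constant $v$, we call $\del_t\cC(u,v)+\del_x\cF(u,v)=0$ the \emph{frozen system} of color $v$. We make three assumptions.

\begin{itemize}
\item[(H1)] The matrix $A=A_0^{-1}A_1$ has real eigenvalues $\lam_1<\dots<\lam_N$, with smooth dual bases of eigenvectors $r_j$ and $l_i$. Each field is either genuinely nonlinear for all $v$ or linearly degenerate for all $v$. There is a smooth entropy pair $(\cE,\cH)$, that is, $D_u\cH=D_u\cE\,A$, with $\cE$ uniformly convex as a function of $\cC$.
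\item[(H2)] If $\lam_i(0,v^\star)=0$ for some $i$ and some $v^\star\in[-1,1]$, then $\del_v\lam_i(0,v^\star)\ne0$.
\item[(H3)] For some normalization of the vectors $r_j(0,v)$,
\[
\int_{-1}^1\nu(v)\,dv<1,\qquad\text{where}\quad \nu(v):=\max_j\sum_i|l_i\cdot\del_v r_j|(0,v).
\]
\end{itemize}
The values $v^\star$ in (H2) are the \emph{resonant colors}. They are finite in number, may belong to several families, and may equal $\pm1$. By Sard's theorem, (H2) holds for almost every velocity given to the interface. We call the coupling \emph{compressive} if $\del_v\lam_i(0,v^\star)<0$ at every resonant color.

Condition (H3) is an explicit form of the smallness condition on the coupling in \cite{BCL1}. It does not restrict the difference between the wave speeds of the two models. The entropy pair serves only to express admissibility, and none of the estimates below depends on it.

\begin{example}[Gas dynamics]
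Couple two polytropic gases with exponents $\gamma_-\neq\gamma_+$ through the density, velocity, and pressure $(\rho,V,p)$, near a state with $V>0$. Take for frozen system the Euler equations with an exponent $\gamma(v)$ that is affine in $v$. Then (H1) holds, and the speeds are $V$ and $V\mp c$, with $c^2=\gamma(v)p/\rho$. Hence (H2) holds too. Choose $r_{1,3}=c^{-3/2}(\rho,\mp c,\rho c^2)$ and $r_2=(M,0,0)$. Then
\[
\del_vr_2=0,\qquad \del_vr_{1,3}=\frac{\del_vc}{2c}\,r_{3,1}+O(1/M)\,r_2,
\]
so that $\int\nu\,dv=\frac14|\log(\gamma_+/\gamma_-)|+O(1/M)$. Thus (H3) holds whenever $1<\gamma_\pm\le50$. A flow that is supersonic on the left and subsonic on the right is a compressive resonant coupling.
\end{example}

A \emph{color function} is a Lipschitz continuous, nondecreasing map $v:\RR\to[-1,1]$. It has \emph{thickness} $\eps$ if $v(x)=\pm1$ for $\pm x\ge\eps$. An example is the ramp $v_\eps(x)=\max(-1,\min(x/\eps,1))$. We write $\cB(\delta)$ for the set of functions of $x$ with $\sup|u|+TV(u)\le\delta$. All solutions are understood to be bounded and continuous in time with values in $L^1_{\rm loc}$.

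\begin{definition}[Thick interface]
An \emph{entropy solution} for the color function $v$ is a function $u$ satisfying, in the sense of distributions,
\begin{equation}\label{thick}
\begin{aligned}
\del_t\cC(u,v)+\del_x\cF(u,v)&=\cF_v(u,v)\,v'(x),\\
\del_t\cE(u,v)+\del_x\cH(u,v)&\le\cH_v(u,v)\,v'(x),
\end{aligned}
\end{equation}
where $\cF_v$ and $\cH_v$ are the partial derivatives with respect to the color.
\end{definition}

For smooth solutions, \eqref{thick} is equivalent to \eqref{aug}. Constants are solutions.

\begin{definition}[Thin interface]\label{def:thin}
A \emph{standing wave} joining $u_-$ to $u_+$ is a time-independent entropy solution $U(y)$ for the ramp $v_1$ such that $U(y)=u_\pm$ for $\pm y>1$. A \emph{coupled solution of class $\delta$} is a function $u$, with $u(t)\in\cB(\delta)$ for all $t$, such that:
\begin{itemize}
\item in $\pm x>0$, it is an entropy solution of the frozen system of color $\pm1$;
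\item for almost every $t$, some standing wave in $\cB(\delta)$ joins $u(t,0-)$ to $u(t,0+)$.
\end{itemize}
\end{definition}

This interface condition is the one generated by the augmented system itself. It is made explicit in Proposition~\ref{prop:standing}. We do not claim that, for systems, it agrees with the weak condition of \cite{GLR} or with the condition produced by self-similar diffusion.

\section{Existence theory for thick interfaces}\label{sec3}

\subsection{Terminology and notation}

We denote by $C$ and $c$ positive constants that depend only on the structure fixed in Section~\ref{sec2}. They never depend on the color function.

For a genuinely nonlinear field, we orient $r_k$ so that $g_k(v):=(\nabla_u\lam_k\cdot r_k)(0,v)>0$, and we normalize it for all $u$ by $\nabla_u\lam_k\cdot r_k=g_k(v)$. Let $H_k(\sig;u,v)$ be the Hugoniot curve of the frozen system, parametrized by $\lam_k(H_k,v)-\lam_k(u,v)=g_k(v)\sig$. For a linearly degenerate field, $H_k$ is the flow of $r_k$ and $g_k=0$. In both cases $H_k(-\sig;H_k(\sig;u,v),v)=u$, and the Rankine--Hugoniot speed is a smooth function
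\[
s_k(u,\sig,v)=\lam_k(u,v)+\tfrac12 g_k(v)\sig+O(\sig^2).
\]
The Lax curve $\Psi_k(\sig;u,v)$ equals $H_k$ for shocks ($\sig<0$) and for contact discontinuities. For rarefactions ($\sig>0$), it is the flow of $r_k$ and differs from $H_k$ by $O(\sig^3)$. See \cite[Chapter 5]{Bressan}. We have
\begin{equation}\label{Psi}
D_u\Psi_k=I+O(\sig),\qquad \del_v\Psi_k=\sig\big(\del_vr_k(0,v)+O(|u|+|\sig|)\big).
\end{equation}
Fix $\Lambda>1+\sup|s_k|$ and $L>\sup|\del_vs_k|$. To each color we attach the norm $|z|_v=\sum_i|l_i(0,v)\cdot z|$, so that $\nu(v)=\max_k|\del_vr_k(0,v)|_v$. By (H3), there are a smooth function $\mu$ and a constant $c_0>0$ such that
\begin{equation}\label{mu}
\mu\ge\nu+c_0,\qquad \int_{-1}^1\mu\,dv\le1-4c_0 .
\end{equation}

\subsection{Approximate solutions}

Fix a color function $v$, a small $h>0$, and a time step $\Delta t\le h$ such that $\Lambda\Lip(v)\Delta t\le h^2$. The approximate solution $u^h$ is piecewise constant. Each of its jumps, or \emph{fronts}, has a position $x_\alpha(t)$, a left state $u_l$, a right state $u_r$, and \emph{its own color} $v_\alpha$. There are two kinds of fronts.

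A \emph{physical front} has a family $k_\alpha\le N$ and a size $\sig_\alpha$, with $u_r=\Psi_{k_\alpha}(\sig_\alpha;u_l,v_\alpha)$. Its nominal speed is $s_\alpha=s_{k_\alpha}(u_l,\sig_\alpha,v_\alpha)$. If $|s_\alpha|\le Lh^2$, the front stays at rest. Otherwise it moves with the speed $s_\alpha$, up to a perturbation of size at most $h^2$ that preserves the sign.

A \emph{non-physical front} is an arbitrary jump moving with the speed $\Lambda$. We set $k_\alpha=N+1$ and $\sig_\alpha=|u_r-u_l|_{v_\alpha}$.

Fronts are modified at \emph{events}. At an event located at $x$, one of two solvers is used.
\begin{itemize}
\item The \emph{simplified solver} applies to one or two incoming fronts. Starting from the leftmost state, it emits physical fronts of color $v(x)$, with the same families and sizes as the incoming physical fronts, in increasing order of the family. Two fronts of the same family are replaced by one, whose size is the sum of their sizes. The remaining jump, if any, is carried by one non-physical front. This front inherits the color of the incoming non-physical front if there is one, and has the color $v(x)$ otherwise.
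\item The \emph{accurate solver} applies to a single non-physical front. It replaces it by the Lax solution of its Riemann problem for the color $v(x)$. A rarefaction of size $\sig$ is divided into $\lceil\sig/h\rceil$ equal fronts.
\end{itemize}
At every collision we use the simplified solver. In addition, we \emph{restart} the scheme at times $0=t_0<t_1<\dots$, where $t_{n+1}\in(t_n+\Delta t/2,t_n+\Delta t)$ is not a collision time. At a restart, the accurate solver is applied to each non-physical front present, and the simplified solver to each physical front present. The jumps of the piecewise constant data $u_0^h$ are treated at $t_0$ as non-physical fronts with the local color. As usual, the perturbation of the speeds is used to ensure that only two fronts meet at any collision \cite[Chapter 7]{Bressan}.

By the choice of $\Delta t$, we always have $|v_\alpha-v(x_\alpha)|\le h^2$. Consequently, when $h$ and the states are small, the fronts emitted at an event have increasing speeds, and in a collision the left front has a family at least equal to that of the right front.

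We measure the inaccuracy of a front by its \emph{defect}
\begin{equation}\label{defect}
e_\alpha:=\begin{cases}
|\sig_\alpha|\big(|\dot x_\alpha-s_\alpha|+|v_\alpha-v(x_\alpha)|+\sig_\alpha^*\big),&\text{physical front},\\
|\sig_\alpha|\,(1+|\dot x_\alpha|),&\text{non-physical front},
\end{cases}
\end{equation}
where $\sig^*_\alpha=\sig_\alpha$ for a rarefaction front and $\sig^*_\alpha=0$ otherwise.

\subsection{Interaction estimates}

We introduce the weights
\begin{equation}\label{beta}
\beta_k(u,\sig,v):=b_k-\int_{-1}^v\mu(v')\,\sgn s_k(u,\sig,v')\,dv',
\end{equation}
where the constant $b_k$ is chosen so that $\min_v\beta_k(0,0,v)=2c_0$. A physical front receives the weight $\beta_\alpha=\beta_{k_\alpha}(u_l,\sig_\alpha,v_\alpha)$, and a non-physical front the weight $\beta_\alpha=1$. We set
\[
V=\sum_\alpha|\sig_\alpha|,\qquad \cV=\sum_\alpha\beta_\alpha|\sig_\alpha|,\qquad
Q=\sum_{x_\alpha<x_{\alpha'},\ k_\alpha\ge k_{\alpha'}}|\sig_\alpha\sig_{\alpha'}|,\qquad \Upsilon=\cV+K_0Q,
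\]
with a constant $K_0$ chosen below. Note that $Q$ contains all pairs of the same family.

The \emph{amount} $D$ of an event is defined as follows. For the accurate solver, $D=|\sig_\alpha|$. For the simplified solver, $D=D_1+D_2$, where
\[
D_1=\sum_{\text{incoming physical}}|\sig_\alpha|\,|v(x)-v_\alpha|,
\]
and $D_2=|\sig_\alpha\sig_{\alpha'}|$ at a collision, $D_2=0$ at a restart.

\begin{lemma}[Regularity of the weights]\label{lem:beta}
For small $(u,\sig)$, the function $\beta_k$ is Lipschitz continuous in $(u,\sig)$, uniformly in $v$, and $c_0\le\beta_k\le1-c_0$.
\end{lemma}

\begin{lemma}[Interaction estimates]\label{lem:inter}
There are $K_0,\delta_1>0$ with the following property, for all small $h$. If $\sup|u^h|+V\le\delta_1$ before an event, then $\Delta\Upsilon\le-cD$ at this event, and the total strength of the non-physical fronts increases by at most $CD$.
\end{lemma}

\begin{proposition}[Global bounds]\label{prop:global}
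There is $\delta_0>0$ such that, if $u_0^h\in\cB(\delta_0)$ and $h$ is small, $u^h$ is defined for all times and
\begin{gather}
V(t)\le C\,TV(u^h_0),\qquad \int_0^T\sum_\alpha e_\alpha\,dt\le Ch\,(1+T)\,TV(u_0^h),\label{glob1}\\
\int_0^\infty\sum_\alpha|\sig_\alpha|\,\Big|\frac d{dt}v(x_\alpha(t))\Big|\,dt\le C\,TV(u_0^h).\label{glob2}
\end{gather}
\end{proposition}

\begin{proof}[Proof of Lemma~\ref{lem:beta}]
By (H2) and compactness, $|s_k|+|\del_vs_k|\ge c$ for small $(u,\sig)$. Since $s_k$ is bounded in $C^2$, the set $\{v:|s_k(u,\sig,v)|\le\eta\}$ has measure at most $C\eta$, for every $\eta>0$. The signs of $s_k(u,\sig,v)$ and $s_k(u',\sig',v)$ can differ only on such a set, with $\eta=C(|u-u'|+|\sig-\sig'|)$. This gives the Lipschitz bound. Finally, $2c_0\le\beta_k(0,0,v)\le1-2c_0$ by \eqref{mu}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:inter}]
\emph{Change of color.} Consider an incoming physical front $(k,\sig,u_l,v_\alpha)$. Put $\hat v=v(x)$, and let $J$ be the interval with endpoints $v_\alpha$ and $\hat v$. If $\hat v\ne v_\alpha$, the front has moved since its last event. Hence $|s_\alpha|>Lh^2$, and $\hat v-v_\alpha$ has the sign of $s_\alpha$ because $v$ is nondecreasing. Since $|J|\le h^2$, the function $s_k(u_l,\sig,\cdot)$ keeps this sign on $J$. Therefore
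\begin{equation}\label{gain}
\beta_k(u_l,\sig,\hat v)-\beta_k(u_l,\sig,v_\alpha)=-\int_J\mu\,dv .
\end{equation}
Let $z_\alpha=\Psi_k(\sig;u_l,v_\alpha)-\Psi_k(\sig;u_l,\hat v)$. By \eqref{Psi} and \eqref{mu}, for every color $\bar v$ within $h^2$ of $\hat v$,
\begin{equation}\label{loss}
|z_\alpha|_{\bar v}\le|\sig|\int_J(\nu+C\delta_1+Ch^2)\,dv\le|\sig|\int_J\Big(\mu-\frac{c_0}2\Big)dv .
\end{equation}

\emph{Simplified solver.} By \eqref{Psi}, exchanging or merging two fronts of the same color changes the rightmost state by $O(D_2)$. Hence the outgoing non-physical jump is the sum of the incoming non-physical jump (if any), of the vectors $z_\alpha$, and of a term $O(D_2)$. In particular, its strength exceeds the incoming one by at most $CD$.

In a collision, the left state and the size of each physical front change by at most $C$ times the strength of the other front. By Lemma~\ref{lem:beta}, and since $|\sig+\sig'|\le|\sig|+|\sig'|$, this increases the weighted strength of the physical fronts by at most $CD_2$. Adding \eqref{gain} and \eqref{loss}, we obtain
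\[
\Delta\cV\le-\tfrac12c_0D_1+CD_2 .
\]
The colliding pair is counted in $Q$, while the outgoing fronts form no counted pair among themselves. Hence $\Delta Q\le-D_2+CVD$.

\emph{Accurate solver.} The total strength of the outgoing fronts is at most $(1+C\delta_1+Ch^2)D$, and their weights are at most $1-c_0$. Thus $\Delta\cV\le-c_0D/2$, and clearly $\Delta Q\le CVD$.

The conclusion follows by choosing first $K_0$ large and then $\delta_1$ small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:global}]
We have $c_0V\le\Upsilon$ and $\Upsilon(0-)\le C\,TV(u_0^h)$, and the state at $-\infty$ does not change. If $\delta_0$ is small, Lemma~\ref{lem:inter} therefore applies by induction to all events. It gives the bound on $V$, as well as
\begin{equation}\label{sumD}
\sum_{\rm events}D\le C\,TV(u_0^h).
\end{equation}

There are finitely many collisions between two restarts. Indeed, a collision of two physical fronts reduces the number of pairs of physical fronts counted in $Q$, and creates at most one non-physical front. Any other collision preserves the first number, and reduces the number of pairs formed by a non-physical front and a physical front on its right. Hence $u^h$ is globally defined.

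Rarefaction fronts are created with a size at most $h$, and can grow only by merging with another rarefaction front of the same family. Two adjacent such fronts satisfy $s_{\alpha'}-s_\alpha\ge c(\sig_\alpha+\sig_{\alpha'})-Ch^2$. They can thus collide only if $\sig_\alpha+\sig_{\alpha'}\le Ch^2\le h$. It follows that $e_\alpha\le Ch|\sig_\alpha|$ for every physical front.

The non-physical fronts present at a time $t\in(t_n,t_{n+1})$ were all created during $[t_n,t)$. By Lemma~\ref{lem:inter}, their total strength is at most $C\big(\Upsilon(t_n-)-\Upsilon(t_{n+1}-)\big)$. Summing over $n$, we get
\begin{equation}\label{NP}
\int_0^\infty\sum_{\text{non-physical}}|\sig_\alpha|\,dt\le C\Delta t\;TV(u_0^h),
\end{equation}
which completes the proof of \eqref{glob1}.

Finally, between two of its events a physical front moves in one direction. Its contribution to \eqref{glob2} is thus its contribution to $D_1$ at the second event, and we apply \eqref{sumD}. By \eqref{NP}, the non-physical fronts contribute at most $C\Lambda\Lip(v)\Delta t\,TV(u_0^h)\le Ch^2\,TV(u_0^h)$.
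\end{proof}

\subsection{The Cauchy problem}

\begin{theorem}[Global existence and uniform estimates]\label{thm:thick}
Assume \emph{(H1)--(H3)}. There are constants $\delta_0>0$ and $K\ge1$, independent of the color function $v$, such that the following holds. For all $\delta\le\delta_0$ and $u_0\in\cB(\delta)$, there is an entropy solution of \eqref{thick}, defined for all $t\ge0$, with $u(0)=u_0$, $u(t)\in\cB(K\delta)$, and
\[
TV(u(t))\le K\,TV(u_0),\qquad \|u(t)-u(t')\|_{L^1}\le K\,TV(u_0)\,|t-t'| .
\]
Moreover, for every increasing sequence of times $\tau_j$,
\begin{equation}\label{inner}
\sum_j\int_\RR|u(\tau_{j+1},x)-u(\tau_j,x)|\,v'(x)\,dx\le K\,TV(u_0).
\end{equation}
\end{theorem}

\begin{proof}
Choose piecewise constant data $u_0^h\in\cB(\delta)$ converging to $u_0$ in $L^1_{\rm loc}$, with $TV(u_0^h)\le TV(u_0)$. By Proposition~\ref{prop:global}, $u^h$ satisfies all the stated bounds; in particular, \eqref{inner} follows from \eqref{glob2}. By Helly's theorem, a subsequence converges in $L^1_{\rm loc}$ for every $t$, and the bounds pass to the limit.

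Between the fronts, $u^h$ is constant and satisfies both relations in \eqref{thick} with equality. Along a front, with the jumps $[\,\cdot\,]$ evaluated at the color $v(x_\alpha)$, we have
\[
\big|[\cF]-\dot x_\alpha[\cC]\big|\le Ce_\alpha,\qquad [\cH]-\dot x_\alpha[\cE]\le Ce_\alpha .
\]
By \eqref{glob1}, these errors vanish in the limit.
\end{proof}

\section{Passage to a thin interface}\label{sec4}

The estimate \eqref{inner} controls the variation in time of the solution inside the interface, however thin it is. This is what allows us to identify the interface condition. From now on, $K$ is increased when necessary.

\begin{theorem}[Existence for a thin interface]\label{thm:thin}
Assume \emph{(H1)--(H3)}, and let $u_0\in\cB(\delta)$ with $\delta\le\delta_0$. Let $v^\eps$ be color functions of thickness $\eps\to0$, and let $u^\eps$ be corresponding solutions given by Theorem~\ref{thm:thick}. Then a subsequence of $u^\eps$ converges in $L^1_{\rm loc}$, for every $t\geq 0$, to a coupled solution of class $K\delta$ with initial data $u_0$.
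\end{theorem}

\begin{proposition}[Structure of standing waves]\label{prop:standing}
A standing wave $U$ with small norm $\sup|U|+TV(U)$ is locally constant away from a small neighborhood of the resonant colors. In particular, without resonance the interface condition is $u(t,0-)=u(t,0+)$.

If the coupling is compressive, then near a resonant color of the $m$-th family, $U$ is constant except for at most one of the following waves:
\begin{itemize}
\item an admissible $m$-shock or $m$-contact discontinuity with zero speed, for one frozen system;
\item a standing rarefaction on an interval $[y_1,y_2]$, on which
\[
\lam_m(U(y),y)=0,\qquad U'=-\frac{\del_v\lam_m}{\nabla_u\lam_m\cdot r_m}\,r_m .
\]
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
By Helly's theorem, a subsequence converges to a function $u$ which solves the frozen systems in $\pm x>0$. For $|y|<1$, put $X^\eps(y)=\min\{x:v^\eps(x)=y\}$ and $U^\eps(t,y)=u^\eps(t,X^\eps(y))$. The map $X^\eps$ is increasing and sends the measure $dy$ to $(v^\eps)'\,dx$. By Theorem~\ref{thm:thick}, and in particular by \eqref{inner}, $U^\eps$ is bounded in $BV((0,T)\times(-1,1))$ for every $T$. Along a further subsequence, $U^\eps(t)\to U(t)$ in $L^1(-1,1)$ for almost every $t$. Extended by $u(t,0\pm)$ for $\pm y>1$, the function $U(t)$ belongs to $\cB(K\delta)$.

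Let $\chi_r(x)$ be the piecewise affine function equal to $1$ for $|x|\le r$ and to $0$ for $|x|\ge2r$. We test \eqref{thick} against $\phi(t)\chi_r(x)\zeta(v^\eps(x))$, with $\phi\in C^1_c(0,\infty)$, $\zeta\in C^1[-1,1]$, and $r>\eps$. The term containing $\phi'$ is $O(r)$. Letting $\eps\to0$ and then $r\to0$, we find
\[
\int\phi(t)\Big(\int_{-1}^1\big(\cF(U,y)\zeta'+\cF_v(U,y)\zeta\big)dy
+\cF(u(t,0-),-1)\zeta(-1)-\cF(u(t,0+),1)\zeta(1)\Big)dt=0 .
\]
The same expression with $\cH$ in place of $\cF$ is nonnegative when $\phi,\zeta\ge0$. Using a countable dense family of functions $\zeta$, we conclude that for almost every $t$ the extended function $U(t)$ is a standing wave.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:standing}]
By the chain rule for functions of bounded variation, the diffuse part $D^dU$ of the derivative satisfies $A(U,y)D^dU=0$. Each jump of $U$ is an admissible discontinuity with zero speed. This proves the first claim.

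Near a compressive resonant color, put $\lam(y)=\lam_m(U(y),v_1(y))$. The measure $D^dU$ is parallel to $r_m$ and concentrated on $\{\lam=0\}$, and on $[-1,1]$ we have
\[
D^d\lam=\nabla_u\lam_m\cdot D^dU+\del_v\lam_m\,dy .
\]
If the field is linearly degenerate, $\lam$ is continuous and strictly decreasing on this neighborhood in $[-1,1]$. It vanishes at one point at most, and $U$ can vary only at this point.

Suppose that the field is genuinely nonlinear. The measure $D^d\lam$ vanishes on the level set $\{\lam=0\}$ \cite[Proposition 3.92]{AFP}, so $D^d\lam\le0$. At a jump we have $\lam(y-)>0>\lam(y+)$. Hence $\lam$ is nonincreasing. Either there is exactly one jump and $\lam$ has no zero elsewhere, or $\lam$ is continuous and vanishes on a possibly empty interval. On that interval, the identity $D^d\lam=0$ gives the stated equation.
\end{proof}

\section{Stability and uniqueness theory}\label{sec5}

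Throughout this section, we assume (H1)--(H3) and that the coupling is \emph{compressive}. Each function $\lam_i(0,\cdot)$ then has at most one zero $v_i^\star$. We allow $\delta_1$ and $\delta_0$ to be reduced.

\subsection{A weighted distance}

By a \emph{front configuration} we mean one of the following objects, with $\sup|u|+V\le\delta_1$:
\begin{itemize}
\item an approximate solution of Section~\ref{sec3}, built for any color function;
\item the image of such a solution under an increasing, bi-Lipschitz change of the variable $x$;
\item a finite chain of physical fronts at rest, several of which may occupy the same point. In this case we put $\Upsilon=0$.
\end{itemize}
For an interval $I=(a,b)$, we write $I_t=(a+\Lambda t,b-\Lambda t)$.

\begin{proposition}[Stability of front configurations]\label{prop:stab}
For every color function $v$ and all front configurations $u$ and $\ut$,
\[
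\|u(t)-\ut(t)\|_{L^1(I_t)}\le C\|u(0)-\ut(0)\|_{L^1(I)}+C\int_0^t\sum_{x_\alpha\in I_{t'}}e_\alpha\,dt' .
\]
The sum runs over the fronts of both configurations, and the defects \eqref{defect} are computed with the function $v$.
\end{proposition}

At each point $(t,x)$, we join $u$ to $\ut$ along the Hugoniot curves of the color $v(x)$:
\[
u_{(0)}=u,\qquad u_{(i)}=H_i(q_i;u_{(i-1)},v(x)),\qquad u_{(N)}=\ut,\qquad \hlam_i:=s_i(u_{(i-1)},q_i,v(x)).
\]
The sum $\sum_i|q_i|$ is comparable to $|u-\ut|$. Following \cite{BLY}, let $B_i(t,x)$ be the total strength of the following physical fronts:
\begin{itemize}
\item the fronts of $u$ and $\ut$ of family $>i$ to the left of $x$, and of family $<i$ to the right of $x$;
\item if the $i$-th field is genuinely nonlinear and $q_i>0$, the $i$-fronts of $\ut$ to the left of $x$ and those of $u$ to the right of $x$;
\item if the $i$-th field is genuinely nonlinear and $q_i\le0$, the $i$-fronts of $u$ to the left of $x$ and those of $\ut$ to the right of $x$.
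\end{itemize}
We set $W_i=1+\kappa B_i+\kappa'(\Upsilon+\widetilde\Upsilon)$. The quantity $B_i$ can increase at an event only if the accurate solver is used, and then by at most $CD$. By Lemma~\ref{lem:inter}, we can take $\kappa'=C\kappa$ so that $W_i$ does not increase at events. We shall choose $\kappa$ large and then $\delta_1$ so that $\kappa\delta_1$ is small. Thus $W_i=1+O(\kappa\delta_1)\le2$.

We add to this construction the weights $\omega_i(v)$ defined by
\[
\omega_i(v)\,\lam_i(0,v)=\begin{cases}
\int_v^{v_i^\star}\mu,&\text{if }\lam_i(0,v_i^\star)=0,\\[2pt]
c_0+\int_v^1\mu,&\text{if }\lam_i(0,\cdot)>0,\\[2pt]
-c_0-\int_{-1}^v\mu,&\text{if }\lam_i(0,\cdot)<0 .
\end{cases}
\]
They are smooth because the zeros are simple, and positive because the coupling is compressive. They satisfy
\begin{equation}\label{omega}
\del_v\big(\omega_i\lam_i(0,\cdot)\big)=-\mu,\qquad |\omega_i\lam_i(0,\cdot)|\le1 .
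\end{equation}
Finally, we put $G_i=\omega_i(v(x))\,W_i\,|q_i|$.

\begin{lemma}[Estimate between the fronts]\label{lem:between}
Between two consecutive fronts, the function $\sum_iG_i\hlam_i$ is continuous and nonincreasing in $x$.
\end{lemma}

\begin{lemma}[Estimate at a front]\label{lem:front}
Across each front, $\sum_i\big[G_i(\hlam_i-\dot x_\alpha)\big]\le Ce_\alpha$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:stab}]
Let $\Phi(t)=\int_{I_t}\sum_iG_i\,dx$. This function does not increase at events. Between events, it is Lipschitz continuous and, for almost every $t$,
\[
\Phi'=-\sum_{\alpha,i}[G_i]\,\dot x_\alpha-\Lambda\sum_i\big(G_i(a+\Lambda t)+G_i(b-\Lambda t)\big).
\]
Coinciding fronts are counted one after the other. By Lemma~\ref{lem:between},
\[
0\le\sum_{\alpha,i}[G_i\hlam_i]+\sum_i\big((G_i\hlam_i)(a+\Lambda t)-(G_i\hlam_i)(b-\Lambda t)\big).
\]
We add these two relations. Since $|\hlam_i|\le\Lambda$, Lemma~\ref{lem:front} gives $\Phi'\le C\sum_\alpha e_\alpha$. As $\Phi$ is comparable to the $L^1$ distance, the result follows.
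\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:between}]
Between fronts, $u$ and $\ut$ are constant, and $W_i$ depends only on the sign of $q_i$. Thus $G_i\hlam_i$ is a Lipschitz continuous function of the color alone. We have $q_i=l_i(0,v)\cdot(\ut-u)+O(\delta_1|\ut-u|)$, and this expansion can be differentiated with respect to $v$. Hence
\[
\del_vq_i=-\sum_j(l_i\cdot\del_vr_j)(0,v)\,q_j+O(\delta_1|q|).
\]
Similarly, $\hlam_i-\lam_i(0,v)=O(\delta_1)$ in $C^1$ with respect to $v$. By \eqref{omega} and \eqref{mu}, for almost every $v$,
\[
\del_v\sum_iG_i\hlam_i\le\sum_j|q_j|\,\big(-\mu+\nu+C\kappa\delta_1\big)\le0 .
\]
Since $v(x)$ is nondecreasing, the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:front}]
This is the local estimate of \cite{BLY}. We give the proof, since our weights are different. The constants below do not depend on $\kappa$.

The function $W_i|q_i|$ is Lipschitz continuous in $q_i$, and $|[G_i]|\le C|\sig_\alpha|$. This settles the case of a non-physical front. For a physical front of family $k$ and size $\sig$, it allows us to make two changes at a cost $Ce_\alpha$. We first replace $\dot x_\alpha$ by $s=s_k(u_l,\sig,v(x_\alpha))$, and then the right state by $H_k(\sig;u_l,v(x_\alpha))$. From now on the color is fixed.

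Suppose that the front belongs to $\ut$. Denote the values on its two sides by $\pm$, and set
\[
J_i^\pm=q_i^\pm(\hlam_i^\pm-s),\qquad E_i=\omega_i\big(W_i^+\sgn(q_i^+)J_i^+-W_i^-\sgn(q_i^-)J_i^-\big).
\]
We must bound $\sum_iE_i$. Let $p=\sum_{i\ne k}|q_i^-|$. Let $P=|q_k^-q_k^+|$ if the $k$-th field is genuinely nonlinear, and $P=0$ otherwise. With $R=|\sig|(p+P)$, we claim that
\begin{gather}
|q_k^+-q_k^--\sig|+\sum_i|J_i^+-J_i^-|\le CR,\label{loc1}\\
J_k^-=-\tfrac12g_k\,q_k^-q_k^+\,(1+O(\delta_1))+O(p|q_k^-|).\label{loc2}
\end{gather}
Indeed, the differences in \eqref{loc1} are smooth functions of $(u,q^-,\sig)$ that vanish for $\sig=0$. When $p=0$, they also vanish for $q_k^-=0$ and for $q_k^-=-\sig$, and they vanish identically if the field is linearly degenerate. In the genuinely nonlinear case, they are therefore bounded by $C|\sig|(p+|q_k^-||q_k^-+\sig|)$. This bound on $q_k^+-q_k^--\sig$ implies $|q_k^-||q_k^-+\sig|\le C(p+P)$, and \eqref{loc1} follows. When $p=0$, we have $\hlam_k^--s=-\frac12g_k(q_k^-+\sig)(1+O(\delta_1))$. Together with \eqref{loc1}, this gives \eqref{loc2}.

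\emph{Families $i\ne k$.} Here $\hlam_i^\pm-s$ is bounded away from zero and has the sign of $i-k$. If $q_i^-q_i^+>0$, then $[W_i]=-\sgn(i-k)\kappa|\sig|$, and \eqref{loc1} gives
\begin{equation}\label{loc3}
E_i\le-c\kappa|\sig||q_i^-|+CR .
\end{equation}
If $q_i^-q_i^+\le0$, then $|J_i^-|+|J_i^+|\le CR$ and $|q_i^-|\le CR$. So \eqref{loc3} holds again, because $\kappa|\sig|\le1$.

\emph{Family $k$.} We show that
\begin{equation}\label{loc4}
E_k\le-c\kappa|\sig|P+CR+C(\sig^*)^2 .
\end{equation}
Suppose that $q_k^-q_k^+>0$. In the linearly degenerate case, $[W_k]=0$ and $E_k\le CR$. Otherwise $[W_k]=\sgn(q_k^-)\kappa|\sig|$, so that $E_k\le\omega_k\kappa|\sig|J_k^-+CR$. We conclude by \eqref{loc2}, since $\kappa|q_k^-|\le1$.

Suppose that $q_k^-q_k^+\le0$. Then $|q_k^\pm|\le2|\sig|$ by \eqref{loc1}. For a contact discontinuity, $|J_k^\pm|\le CR$. For a rarefaction, $|J_k^\pm|+P\le C\sig^2+CR$. For a shock, $q_k^-\ge0\ge q_k^+$, and therefore
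\[
E_k=-\omega_k(W_k^+J_k^++W_k^-J_k^-)\le-cP+CR .
\]
In all cases \eqref{loc4} holds.

Adding \eqref{loc3} and \eqref{loc4}, we obtain $\sum_iE_i\le(C-c\kappa)R+C(\sig^*)^2\le Ce_\alpha$, for $\kappa$ large.

For a front of $u$, the argument is the same, with $q_k^+=q_k^--\sig+O(R)$. The signs of $[W_k]$ and of the leading term of $J_k^-$ are both reversed, and a shock with $q_k^-q_k^+\le0$ now has $q_k^-\le0\le q_k^+$.
\end{proof}

\subsection{Convergence toward a semigroup}

\begin{theorem}[Uniform stability and rate of convergence]\label{thm:semi}
Let the coupling be compressive, and let $u_0,\ut_0\in\cB(\delta_0)$.

\emph{(1)} For each color function $v$, the approximate solutions converge as $h\to0$ to a single entropy solution $S^v_tu_0$. For any two color functions,
\begin{equation}\label{lip}
\|S_t^vu_0-S_t^{\tilde v}\ut_0\|_{L^1(I_t)}\le K\|u_0-\ut_0\|_{L^1(I)}+Kt\,TV(\ut_0)\sup_I|v-\tilde v| .
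\end{equation}

\emph{(2)} There is a coupled solution $S_tu_0$ such that, for every color function $v$ of thickness $\eps$,
\[
\|S_t^vu_0-S_tu_0\|_{L^1(\RR)}\le K\,TV(u_0)\,\big(\eps+\sqrt{\eps t}\,\big).
\]
If $v'\ge1/\ell$ on $(-\eps,\eps)$, this distance is at most $K\ell\,TV(u_0)$ for all $t$. In particular, it is at most $K\eps\,TV(u_0)$ for the ramp.

\emph{(3)} One has $\|S_tu_0-S_t\ut_0\|_{L^1(I_t)}\le K\|u_0-\ut_0\|_{L^1(I)}$. On $\cB(\delta_0/K)$, both $S^v$ and $S$ have the semigroup property.
\end{theorem}

\begin{proof}
Part (1) follows from Proposition~\ref{prop:stab} and \eqref{glob1}. Indeed, computing a defect with $v$ instead of $\tilde v$ adds at most $|\sig_\alpha||v-\tilde v|(x_\alpha)$ to it. Comparing $u^h(t_0+\cdot)$ with an approximate solution started afresh at any time $t_0$ gives the semigroup property of $S^v$.

Let now $v$ have thickness $\eps$, with $v'\ge1/\ell$ on $(-\eps,\eps)$. Then $\ell\ge\eps$. For $\eps'\le\eps$, set
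\[
X(x)=\eps'v(x)\quad\text{for }|x|\le\eps,\qquad X(x)=x\mp(\eps-\eps')\quad\text{for }\pm x\ge\eps .
\]
Then $v=v_{\eps'}\circ X$, $|X(x)-x|\le2\eps$, and $|X'-1|\le2\ell\,v'$. Let $u^h$ be an approximate solution for $v$, and define $\ut^h(t,X(x))=u^h(t,x)$. We have $\|\ut^h(t)-u^h(t)\|_{L^1}\le C\eps\,TV(u_0)$.

The defect of a front of $\ut^h$, computed with $v_{\eps'}$, exceeds the defect of the original front by at most
\[
|\sig_\alpha|\,|X'(x_\alpha)-1|\,|\dot x_\alpha|\le2\ell\,|\sig_\alpha|\,\Big|\frac d{dt}v(x_\alpha)\Big| .
\]
By \eqref{glob2}, these terms add up to at most $C\ell\,TV(u_0)$ over all times. We compare $\ut^h$ with an approximate solution for $v_{\eps'}$ and let $h\to0$. Proposition~\ref{prop:stab} gives
\begin{equation}\label{cauchy}
\|S^v_tu_0-S_t^{v_{\eps'}}u_0\|_{L^1(\RR)}\le C\ell\,TV(u_0),\qquad t\ge0 .
\end{equation}
Taking $v=v_\eps$, we see that $S_t^{v_\eps}u_0$ has a limit $S_tu_0$ as $\eps\to0$. This limit is a coupled solution by Theorem~\ref{thm:thin}. Letting $\eps'\to0$ in \eqref{cauchy} proves the second estimate in (2).

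For an arbitrary $v$ of thickness $\eps$, we apply this estimate to $\tilde v=(1-\eta)v+\eta v_\eps$, for which $\ell=\eps/\eta$. With \eqref{lip}, we get the bound $C\,TV(u_0)(\eta t+\eps/\eta)$, and we choose $\eta=\min(1,\sqrt{\eps/t})$. The properties of $S$ in (3) are inherited from those of $S^{v_\eps}$.
\end{proof}

\subsection{Uniqueness}

Let $S^\pm$ denote $S^v$ for the constant color $v=\pm1$. By \eqref{lip},
\begin{equation}\label{outside}
S_tu_0=S_t^\pm u_0\qquad\text{in }\ \pm x>\Lambda t .
\end{equation}
We use the following result of Bressan and De Lellis \cite{BDL}. An entropy solution of a frozen system with small variation is a trajectory of the standard semigroup, which is therefore $S^\pm$. More precisely, if $u$ has small variation at each time and is an entropy solution of the frozen system in the half-plane $\pm x>0$, then for almost every $t$ and every compact interval $J\subset\{\pm x>0\}$,
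\begin{equation}\label{BDL}
\|u(t+\tau)-S^\pm_\tau u(t)\|_{L^1(J)}=o(\tau),\qquad \tau\to0+ .
\end{equation}
This is Claim (C) in the proof of \cite[Theorem 1.1]{BDL}. It is stated there on the whole line, but its proof is local in $x$.

\begin{lemma}[Standing waves are steady states]\label{lem:steady}
If a standing wave $U\in\cB(\delta_0)$ joins $u_-$ to $u_+$, then the function $\bar u$ equal to $u_\pm$ for $\pm x>0$ satisfies $S_t\bar u=\bar u$.
\end{lemma}

\begin{theorem}[Uniqueness]\label{thm:uniq}
Let the coupling be compressive. Every coupled solution of class $\delta_0/K$ satisfies $u(t)=S_tu(0)$. In particular, for $u_0\in\cB(\delta_0/K^2)$ the Cauchy problem has exactly one coupled solution of class $\delta_0/K$.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:steady}]
Choose points $-1=y_0<\dots<y_n=1$ such that $y_j-y_{j-1}\le h$ and the variation $m_j$ of $U$ on $(y_{j-1},y_j)$ is at most $h$. On this interval, the equation for $U$ implies $|D(\cF(U,y_j))|\le Ch|DU|$. Hence
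\[
\big|\cF(U(y_j-),y_j)-\cF(U(y_{j-1}+),y_j)\big|\le Chm_j .
\]
Solve the Riemann problem from $U(y_{j-1}+)$ to $U(y_j-)$ for the color $y_j$. Its waves satisfy $\sum_i|\sig_i|\le Cm_j$ and, by the previous inequality, $\sum_i|\sig_i||s_i|\le Chm_j$.

Place these waves at rest at the point $\eps y_j$, followed by the jump of $U$ at $y_j$, which is an admissible discontinuity with zero speed. Place also the jump of $U$ at $y_0$ at the point $-\eps$. We obtain a front configuration that converges to $U(\cdot/\eps)$ as $h\to0$. Its total defect for $v_\eps$ is at most $Ch\,TV(U)$. By Proposition~\ref{prop:stab}, $U(\cdot/\eps)$ is a fixed point of $S_t^{v_\eps}$. We let $\eps\to0$ and use Theorem~\ref{thm:semi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniq}]
For $r=1/n$, let $m_r(t)$ be the sum of the variations of $u(t)$ on $(-2r,0)$ and on $(0,2r)$. The equations in the two half-planes show that $u$ is Lipschitz continuous in time with values in $L^1$, and that
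\[
\|u(t+\tau)-u(t)\|_{L^1(-r,r)}\le C\int_t^{t+\tau}m_r(t')\,dt' .
\]
Fix a time $t$ that is a Lebesgue point of every $m_r$, and at which \eqref{BDL} and the interface condition hold. Almost every $t$ has these properties. Let $\bar u=u(t,0\pm)$ for $\pm x>0$. We consider three regions as $\tau\to0$.

In $|x|<\Lambda\tau$, Lemma~\ref{lem:steady} and Theorem~\ref{thm:semi} give
\[
\|S_\tau u(t)-u(t)\|_{L^1(|x|<\Lambda\tau)}\le C\|u(t)-\bar u\|_{L^1(|x|<2\Lambda\tau)}=o(\tau).
\]
In $\Lambda\tau<\pm x<r$, we use \eqref{outside}. By finite speed of propagation, we may replace $u(t)$ by its restriction to $0<\pm x<2r$, extended by constants. Hence
\[
\|S_\tau u(t)-u(t)\|_{L^1(\Lambda\tau<|x|<r)}\le C\tau\,m_r(t).
\]
In $r\le|x|\le M$, for any fixed $M$, we use \eqref{outside} and \eqref{BDL}. Altogether,
\[
\limsup_{\tau\to0+}\frac1\tau\,\|u(t+\tau)-S_\tau u(t)\|_{L^1(-M,M)}\le Cm_r(t),
\]
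and the right-hand side tends to zero with $r$.

By Theorem~\ref{thm:semi}(3), the Lipschitz continuous curve $t\mapsto S_{T-t}u(t)$ therefore has zero metric derivative in $L^1_{\rm loc}$ almost everywhere. It is constant, so $u(T)=S_Tu(0)$.
\end{proof}

\begin{remark}
Compressivity cannot be dropped in this section. The equation $\del_tu+v_\eps(x)\del_xu=0$ satisfies (H1)--(H3) and has the solution $\delta\mathbf 1_{\{|x|<\eps+t\}}$. Its limit $\delta\mathbf 1_{\{|x|<t\}}$ is a nonzero coupled solution with zero initial data. This is the non-uniqueness known for the scalar problem \cite{GR,BCL2}.
\end{remark}

\section{Blow-up for the flux coupling}\label{sec6}

\subsection{A system of four equations}

We now turn to the conservative coupling. Let $w=(u,p,q,z)\in\RR^4$. For $a\ge0$, put $y=u-aq$ and $k(y)=2y+\frac12y^2$, and define
\[
f(w,a)=\Big(\tfrac12y^2+ay+a\big(p\,k(y)-2q\big),\ \ -p,\ \ p\,k(y)-2q,\ \ \tfrac13y^3+\tfrac14y^2-\tfrac12z\Big).
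\]
For constant $a$, the system $\del_tw+\del_xf(w,a)=0$ is triangular in the variables $(y,p,q,z)$, and $y$ solves
\begin{equation}\label{scalar}
\del_ty+\del_xG(y)=0,\qquad G(y)=\tfrac12y^2+ay .
\end{equation}
The wave speeds are $-2$, $-1$, $-\frac12$, and $y+a$. Near $w=0$, the system is strictly hyperbolic, with three linearly degenerate fields and one genuinely nonlinear field. We study
\begin{equation}\label{flux}
\del_tw+\del_xf\big(w,a\mathbf 1_{\{x<0\}}\big)=0,
\end{equation}
where $a>0$ is fixed. The state $w=0$ is a steady solution, and it is sonic on the right of the interface.

We call a bounded weak solution \emph{admissible} if it meets the two standard requirements. First, in each half-plane $y$ is a Kru\v zkov solution of \eqref{scalar}; for $x>0$ this is Burgers' equation for $u$. Second, the traces, which exist by \cite{Vasseur}, satisfy for almost no $t$ the inequalities
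\begin{equation}\label{diverge}
y(t,0-)+a<0<u(t,0+).
\end{equation}
In other words, characteristics do not leave the interface on both sides.

\begin{theorem}[Blow-up from small data]\label{thm:blow}
For every $a>0$ and every $\delta>0$, there are piecewise smooth data $w_0\in\cB(\delta)$ with the following property. On each interval $[0,T]$ with $T<1$, the problem \eqref{flux} has exactly one admissible solution, and there are constants $c',C'>0$ such that
\[
\|z(t)\|_{L^\infty}\ge c'\log\frac1{1-t}-C',\qquad 0<t<1 .
\]
In particular, there is no bounded admissible solution on $[0,1]$.
\end{theorem}

The mechanism is a feedback loop. A contact discontinuity in $p$ approaches the interface. It reflects the slow $u$-waves coming from the interface into fast $q$-waves, which return and modulate the flux there. Near the sonic state, a variation of the flux produces a $u$-wave that is larger by the factor $1/u$. The gain of the loop can thus exceed one, however weak the contact discontinuity is. Infinitely many shocks of equal strength are then emitted before it arrives, and each of them increases $z$.

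\subsection{A self-sustained oscillation}

We use the backward time $\tau=1-t$. For a small $\eps>0$, set
\[
p_0=\frac{\eps}{a(1+\eps)},\qquad \chi(b)=b+\tfrac12b^2,\qquad \cT(b)=\sqrt{2G(y_0)+4ap_0\,\chi(b)} .
\]
Here $y_0=O(\eps^2/a)$ is the root of $G(y_0)=\frac12\eps^2-2ap_0\chi(\eps)$ with $y_0+a>0$. Then $\cT(\eps)=\eps$ and $\cT'(\eps)=2$.

Given boundary values $b(\tau)\in(\eps/2,2\eps)$ for $\tau>0$, let $\bar u(\tau,x)$ be the entropy solution of Burgers' equation in $x>0$ given by Lax's formula:
\begin{equation}\label{lax}
\bar u(\tau,x)=\frac{x}{s-\tau},\qquad\text{where $s>\tau$ minimizes}\quad \frac{x^2}{2(s-\tau)}+\frac12\int_0^sb^2 .
\end{equation}

\begin{lemma}[A periodic sawtooth]\label{lem:saw}
For each small $\eps$, there are $\varrho\in(0,1)$ and a function $b$ with $b(\varrho\tau)=b(\tau)$, which is smooth and increasing except for one jump per period, such that:
\begin{enumerate}
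\item $b(\tau)=\cT(\bar u(2\tau,2\tau))$ for almost every $\tau$;
\item each jump of $b$ emits a shock of $\bar u$, whose strength stays above a fixed positive constant until it meets the line $x=\tau$;
\item $TV(b;(\tau_1,\tau_2))\le C\eps\,(1+\log(\tau_2/\tau_1))$, with $C$ independent of $\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $d(b)=b/(2+2b)$. A characteristic emitted at the backward time $s$ with the speed $b$ meets the line $x=\tau$ at $\tau=2d(b)s$. Since $\cT^{-1}$ is a contraction near $\eps$, the product
\[
\Theta(b)=\prod_{j\ge1}\frac{d(\cT^{-j}(b))}{d(\eps)}
\]
defines a smooth function near $\eps$. It satisfies
\begin{equation}\label{Theta}
d(\eps)\,\Theta(\cT(b))=d(b)\,\Theta(b),\qquad \Theta(\eps)=1,\qquad \Theta'(\eps)=\frac1{\eps(1+\eps)} .
\end{equation}
Let $B=\Theta^{-1}$, and let $\varrho=d(\eps)^{1/n}$ with $n$ large. For $\xi\in[1,1/\varrho]$, define $b$ by $b=B$ on $(\varrho\xi,\xi)$ and $b(\varrho\tau)=b(\tau)$. We call the intervals $\varrho^j(\varrho\xi,\xi)$ the \emph{teeth}. The oscillation of $b$ is at most $C\eps\log(1/\varrho)$, which proves (3). It remains to choose $\xi$.

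At the end of a tooth, $b$ jumps down, so the function minimized in \eqref{lax} has a concave corner. Hence every minimizer $s$ lies inside a tooth, and $\bar u=b(s)$. On the line $x=\tau$, the minimizers are nondecreasing in $\tau$, because the mixed derivative of $\tau^2/(2(s-\tau))$ is negative. They are also multiplied by $\varrho$ when $\tau$ is.

Therefore the values of $\tau$ with a minimizer in $(\varrho\xi,\xi)$ form an interval $[\varrho\zeta,\zeta]$. The number $\zeta$ is the only value of $\tau$ having minimizers on both sides of $\xi$. Since limits of minimizers are minimizers, $\zeta$ depends continuously on $\xi$.

If $\xi=1$, then $b<\eps$, and the relation $\tau=2d(b(s))s$ gives $\zeta\le2d(\eps)\xi$. If $\xi=1/\varrho$, then $b>\eps$, and it gives $\varrho\zeta\ge2d(\eps)\varrho\xi$. Hence there is a value of $\xi$ for which $\zeta=2d(\eps)\xi$. We fix this value.

Let $2\tau\in(\varrho\zeta,\zeta)$, and put $\bar b=\bar u(2\tau,2\tau)$. The minimizer is $s=\Theta(\bar b)$, so \eqref{Theta} gives
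\[
\tau=d(\bar b)\,\Theta(\bar b)=d(\eps)\,\Theta(\cT(\bar b)).
\]
Now $\tau/d(\eps)\in(\varrho\xi,\xi)$ and $d(\eps)=\varrho^n$. Thus $\cT(\bar b)=B(\tau/d(\eps))=b(\tau)$. By periodicity, this proves (1).

Finally, two minimizing characteristics end at the point $(\zeta,\zeta)$, one from each side of $\xi$. They carry the values $b_+=\cT^{-1}(B(\xi))$ and $b_-=\cT^{-1}(B(\varrho\xi))$. The shock emitted at $\tau=\xi$ stays between them. Since $b$ increases on each tooth, the left state of this shock is at least $b_+$ and its right state is at most $b_-<b_+$. The other shocks are rescaled copies of this one, which proves (2).
\end{proof}

\subsection{The Cauchy problem}

\begin{proof}[Proof of Theorem~\ref{thm:blow}]
\emph{Construction.} In $x>0$, let $u$ be the entropy solution of Burgers' equation with the boundary values $b$, whose initial data are $\bar u(1,x)$ for $0<x<1$ and $\eps$ for $x>1$. All its waves move to the right, so $u=\bar u$ for $0<x<1$. It has finitely many shocks up to any time $T<1$. Set
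\[
q_0(\tau)=-p_0\,\chi(\bar u(2\tau,2\tau)),\qquad p=p_0\mathbf 1_{\{x>\tau\}},\qquad
q=\begin{cases}p_0u,&x>\tau,\\ q_0(\tau-x/2),&-2t<x<\tau,\\ 0,&x<-2t .\end{cases}
\]
In $x<0$, set $y=y_0$, that is, $u=y_0+aq$. Finally, let $z$ solve the last equation of \eqref{flux}, which is a linear transport equation with a given source, with $z(0)=0$.

We check the remaining equations. In $x>\tau$, the equation for $q$ is $p_0$ times Burgers' equation. In $x<\tau$, it is $\del_tq-2\del_xq=0$. On the line $x=\tau$, its jump relation is $[q]=p_0k(u)$, which holds because $k(u)=u+\chi(u)$. At $x=0$, the first component of the flux is continuous, since Lemma~\ref{lem:saw}(1) gives
\begin{equation}\label{match}
G(y_0)-2aq_0(\tau)=\tfrac12\cT(\bar u(2\tau,2\tau))^2=\tfrac12b(\tau)^2 .
\end{equation}
Since $y_0+a>0$, the solution is admissible.

\emph{Size of the data.} For $\tau=1$ and $0<x<1$, the minimizers in \eqref{lax} are monotone in $x$ and lie in $(1,3/\eps)$. By Lemma~\ref{lem:saw}(3), the variation of $\bar u(1,\cdot)$ on $(0,1)$ is at most $C\eps\log(1/\eps)$. By \eqref{match}, the variation of $q_0$ on $(1/2,1)$ is at most $C\eps^2/a$. Moreover, $p_0\le\eps/a$. Hence $w_0\in\cB(\delta)$ if $\eps$ is small.

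\emph{Growth.} In $x>0$, the quantity $Z=z-\frac12u^2$ is constant along the lines $dx/dt=-1/2$ wherever $u$ is continuous. At a shock with states $u_l>u_r$ and speed $s=(u_l+u_r)/2$, the jump relation for $z$ gives
\[
Z_l-Z_r=\frac{(u_l-u_r)^3}{12\,(s+1/2)}>0 .
\]
Consider the line of slope $-1/2$ that reaches $x=0$ at the time $t$. It stays in the region $x<\tau$, and it crosses from right to left every shock emitted during $(0,t)$. There are at least $\log(1-t)/\log\varrho-1$ such shocks. By Lemma~\ref{lem:saw}(2), each of them increases $Z$ by at least a fixed amount. The same holds for nearby lines, which proves the lower bound.

\emph{Uniqueness.} Let $\tilde w$ be an admissible solution with the same data. Clearly $\tilde p=p$. Suppose that $\tilde w=w$ up to the backward time $\tau_j=2^{-j}$. In the region $x<\tau$, both $q$ and $\tilde q$ are transported with the speed $-2$. Hence they coincide near $x=0$ for $\tau_{j+1}<\tau<\tau_j$. On this time interval, the continuity of the flux and \eqref{match} show that the traces of $\tilde w$ satisfy
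\[
\Delta:=G(\tilde y_-)-G(y_0)=\tfrac12(\tilde u_+^2-b^2).
\]
Add Kru\v zkov's inequalities for $|\tilde y-y|$ in $x<0$ and for $|\tilde u-u|$ in $x>0$. The contribution of the interface to the growth of the $L^1$ distance is
\[
\Delta\,\big(\sgn(\tilde u_+-b)-\sgn(\tilde y_--y_0)\big).
\]
If $\Delta<0$, then $\tilde u_+<b$ and $\tilde y_-<y_0$, so this term vanishes. If $\Delta>0$, it is positive only when $\tilde u_+>b$ and $\tilde y_-<-2a-y_0$. These inequalities imply \eqref{diverge}, which is excluded.

Hence $\tilde y=y$ on both sides up to $\tau_{j+1}$. The linear equations for $q$ and $z$ then give $\tilde w=w$ up to $\tau_{j+1}$, and we conclude by induction on $j$.
\end{proof}

\begin{remark}
The first three equations form a closed system. For this $3\times3$ system, the total variation of the non-resonant component $q$ in $x<0$ grows like $|\log(1-t)|$.

Subtracting $a$ from the first component of $f(w,a)$ places the example in the nondegenerate class of Isaacson and Temple \cite{IT}, where $l\cdot\del_af\ne0$ at the sonic state. The proof is unchanged, with $G$ replaced by $G-a$ and $y_0=O(\sqrt a)$. It then yields blow-up for data in $\cB(C\sqrt a)$ and arbitrarily small $a$.

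We do not claim that the example has a convex entropy. Whether blow-up can occur in the presence of one is left open.
\end{remark}

\begin{remark}
The same two fluxes can be coupled through the state, by taking $\cC=w$ and $\cF=f(w,a(1-v)/2)$. The resonant speed at $w=0$ is $a(1-v)/2$, and $\nu=O(a)$. For small $a$, this coupling is compressive and satisfies (H2) and (H3). The variation bounds of Theorem~\ref{thm:thick} and the estimates of Theorem~\ref{thm:semi}, which do not use the entropy, hold for it. The blow-up is therefore caused by the coupling condition, and not by the two systems being coupled.
\end{remark}

\end{document}
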